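\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A quartic order has at most 80 monogenizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an order in a quartic field has at most 80 monogenizations, and at most 24 once its discriminant is large. Bhargava's bounds were 2760 and 182, and recent work on Thue equations lowers these to 1380 and 30. We also construct infinitely many quartic orders with nine monogenizations, and we reduce the bound for the number of solutions of a quartic Thue equation $F(x,y)=\pm1$ from 276 to 16.
\end{abstract}

\section{Introduction}

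Let $\OO$ be an order in a number field. A {\it monogenizer} of $\OO$ is an element $\alpha$ with $\OO=\Z[\alpha]$, and a {\it monogenization} is a monogenizer taken up to the substitutions $\alpha\mapsto\pm\alpha+c$ with $c\in\Z$. Gy\H{o}ry~\cite{G} showed that every order has only finitely many monogenizations. Evertse and Gy\H{o}ry~\cite{EG} bounded their number in terms of the degree alone.

For quartic orders, Bhargava~\cite{Bh} obtained the bound 2760, and the bound 182 for large discriminant; Akhtari~\cite{A} gave a second proof. Each of these numbers is the product of a bound for cubic Thue equations and a bound for quartic Thue equations. G.~Chudnovsky~\cite[Remark~1.1]{C1} lowered the cubic factor and obtained 2208 and 130. With the subsequent results of D.~and G.~Chudnovsky~\cite{CC}, the two products become $5\cdot276=1380$ and $5\cdot6=30$. Both factors of the last product are sharp.

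In this article we improve both bounds.

\begin{theorem}\label{main}
A quartic order has at most $80$ monogenizations. If the absolute value of its discriminant is sufficiently large, then it has at most $24$.
\end{theorem}

In the other direction, the forms $x^4-t^2x^2y^2+y^4$ give infinitely many orders with six monogenizations (see~\cite{CC}). One can do better.

\begin{theorem}\label{nine}
There are totally real quartic orders of arbitrarily large discriminant with at least $9$ monogenizations.
\end{theorem}

The optimal bound for large discriminant therefore lies between 9 and 24. We have not been able to determine it, and we do not expect 80 to be optimal either.

The first half of Theorem~\ref{main} comes from the following improvement of Akhtari's bound 276 in \cite[Appendix~A]{Bh}. Throughout, the solutions $(x,y)$ and $(-x,-y)$ of a quartic equation are identified.

\begin{theorem}\label{thue}
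If $F$ is an irreducible integral binary quartic form, then $|F(x,y)|=1$ has at most $16$ integer solutions.
\end{theorem}

We prove Theorem~\ref{thue} by combining a lemma of Beukers and Schlickewei~\cite{BS} with a gap principle of exponent five, which replaces the usual exponent three. The bound 24 cannot be a product of this kind, and we obtain it by comparing solutions of {\it different} quartic Thue equations in the unit lattice of $\OO$. The idea of playing exact linear relations in a unit lattice against small error terms is taken from the treatment of cubic equations in \cite[\S4]{C1}, which builds on Okazaki's geometric method~\cite{O}.

The results that we quote are listed in Section~2. Some are recent or rest on computation, so we indicate what depends on them. Like the bound 2760, Theorem~\ref{thue} and the bound 80 use a computation of Bennett and Rechnitzer for discriminants up to $10^6$. Without it we obtain 240 in place of 80 (see \S\ref{concl}). The bound 80 also uses the cubic theorem of~\cite{CC}; Bennett's theorem~\cite{B} alone would give 160. The bound 24 uses \cite{CC} and the $abc$ inequality for number fields of bounded degree.

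\section{Preliminaries on cubic and quartic Thue equations}

\subsection{Classes of monogenizations}

Let $F$ be an irreducible integral binary quartic form of discriminant $D$, and let $P$ be a solution of $|F|=1$. After a change of variables in ${\rm GL}_2(\Z)$ and a change of sign, we have $P=(1,0)$ and $F=\prod_{i=1}^4(x-\alpha_iy)$. Here the $\alpha_i$ are the conjugates of an algebraic integer $\alpha$, which $P$ determines up to $\alpha\mapsto\pm\alpha+c$. We number conjugates by the embeddings of the root field, independently of $P$. Put $x_{ij}=x_{ij}(P)=\alpha_i-\alpha_j$ and
\[
y_1=x_{12}x_{34},\qquad y_2=x_{13}x_{42},\qquad y_3=x_{14}x_{23}.
\]
Then $y_1+y_2+y_3=0$ and $|y_1y_2y_3|=|D|^{1/2}$.

In these coordinates, any other solution is $Q=(m,\Delta)$ with $\Delta=|\det(P,Q)|\ge1$. The element $\eta=m-\Delta\alpha$ is an irrational unit, and the element attached to $Q$ is $(m'-\Delta'\alpha)/\eta$, where $m\Delta'-m'\Delta=\pm1$. Hence
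\begin{equation}\label{eta}
\eta_i-\eta_j=-\Delta\,x_{ij}(P),\qquad |x_{ij}(Q)|=\frac{|x_{ij}(P)|}{|\eta_i\eta_j|}.
\end{equation}
In particular the $|y_\tau|$ do not depend on $P$.

Now let $\alpha$ be a monogenizer of a quartic order $\OO$. The $y_\tau$ are the differences of the conjugates of $\alpha_1\alpha_2+\alpha_3\alpha_4$, which generates the unique cubic resolvent ring $R$ of $\OO$. The ring $R$ has the same discriminant as $\OO$. We say that two monogenizations of $\OO$ are in the same {\it class} if they give the same monogenization of $R$.

\begin{theorem}[Bhargava {\cite[\S3.3]{Bh}}]\label{red}
The number of classes is at most the number of representations of $1$ by the binary cubic form attached to $R$. The monogenizations in the class of $\alpha$ are those attached to the solutions of $|\prod_i(x-\alpha_iy)|=1$.
\end{theorem}

\subsection{Known bounds for the number of solutions}

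\begin{theorem}\label{cubic}
Let an integral binary cubic form of discriminant $D\ne0$ represent $1$ exactly $N$ times. Then $N\le10$, and $N\le4$ if the form is reducible {\rm\cite{B}}. Suppose that the form is irreducible. If $D<0$, then $N\le5$, with equality only for $D=-23$ {\rm(Delone, Nagell; see \cite{B})}. If $D>361$, then $N\le5$ {\rm\cite[Theorem~1]{CC}}.
\end{theorem}

\begin{theorem}\label{quartic}
Let $F$ be an irreducible integral binary quartic form of discriminant $D$. The number of solutions of $|F|=1$ is
\begin{itemize}
\item[\rm(a)] at most $8$ if $|D|\le10^6$ {\rm(Bennett--Rechnitzer; see \cite[Appendix~A]{Bh})};
\item[\rm(b)] at most $4$ if $F$ has no real root {\rm\cite[Theorem~2(a)]{C2}};
\item[\rm(c)] at most $6$ if $|D|$ is sufficiently large {\rm\cite{CC}}.
\end{itemize}
\end{theorem}

\subsection{Two inequalities for heights}

Let $H$ denote the absolute multiplicative Weil height.

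\begin{theorem}[Beukers--Schlickewei {\cite[Lemma~2.3]{BS}}]\label{BSlem}
Let $n\ge1$, and let $A,B,u,w$ be nonzero algebraic numbers with $A+B=1$ and $uA^{2n}+wB^{2n}=1$. Then
\[
H(A:B:1)^n\le 2\,(6\sqrt3)^n\,H(u:w:1).
\]
\end{theorem}

The next statement is a weak form of the $abc$ inequality in bounded degree. It follows from a theorem in OpenAI's recent Lean development. We refer to \cite[\S1.2]{C2}, where the deduction is given and the inequality is carried as a hypothesis. We use it only in Section~4.

\begin{theorem}\label{abc}
There is a constant $C$ such that, for every number field $E$ of degree at most $24$ and every $u\in E\setminus\{0,1\}$,
\[
\log H(u:1)\le \frac{2}{[E:\Q]}\Bigl(\log|{\rm Disc}(E)|+\sum_{\mathfrak p}\log N\mathfrak p\Bigr)+C.
\]
The sum is over the primes of $E$ at which $u$ or $1-u$ is not a unit.
\end{theorem}

\section{The case of arbitrary discriminant}

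In this section $F$ is an irreducible integral binary quartic form with $|D|>10^6$. We show that if $F$ has a real root, then $|F|=1$ has at most 16 solutions.

\subsection{A Thue--Siegel principle}

A solution that is very close to a root cannot be followed by a much closer one.

\begin{proposition}\label{TS}
Let $P$ be a solution. Put $M=\max_{i,j\le3}|x_{ij}|$, $T=|x_{24}|$ and $r=\log(T/M)$, and let $Y\ge\max(1,MT)$. If $r\ge10\log Y+27$, then every other solution $Q$ has $|\eta_4|>e^{-2r}$.
\end{proposition}

\begin{proof}
Put $a=e^{-r}$ and $h=\Delta T$, and suppose that $|\eta_4|\le a^2$. For $i\le3$, the ratio $|x_{i4}|/T$ is within $a$ of 1. As $|\eta_1\eta_2\eta_3|\ge a^{-2}$, it follows from (\ref{eta}) that $h>1$ and that $|\eta_i|/h$ is within $2a$ of 1. Thus $|\eta_4|h^3$ is within $7a$ of 1, and $4\log h>2.4\,r$.

Fix $n\ge2$, and put $\ell=2n-1$ and $(\xi_1,\xi_2,\xi_3)=(x_{23},x_{31},x_{12})$. We have $\sum\xi_i=\sum\xi_i\eta_i=0$. Theorem~\ref{BSlem}, with $A=-\xi_1/\xi_3$ and $B=-\xi_2/\xi_3$, gives
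\begin{equation}\label{BSuse}
H(\xi_1:\xi_2:\xi_3)^{4n}\le16\,(6\sqrt3)^{4n}H(\eta_1\xi_1^{-\ell}:\eta_2\xi_2^{-\ell}:\eta_3\xi_3^{-\ell})^4 .
\end{equation}
We compute both heights in the splitting field $E$. Let $\mathfrak g$ be the ideal generated by the $\xi_i$, and put $g=N(\mathfrak g)^{4/[E:\Q]}\ge1$. Since $\sum\xi_i=0$, the least common multiple of the $\xi_i$ is $\xi_1\xi_2\xi_3\mathfrak g^{-2}$. Each triple of roots is the image of $\{\alpha_1,\alpha_2,\alpha_3\}$ under a quarter of the embeddings of $E$. The fourth powers of the two heights are therefore
\[
g^{-1}\prod_{k=1}^4\max_{j,l\ne k}|x_{jl}|
\qquad\mbox{and}\qquad
\bigl(|D|g^{-2}\bigr)^{\ell}\prod_{k=1}^4\max_{i\ne k}|\eta_i|\,|x_{jl}|^{-\ell},
\]
where in the second expression $\{i,j,k,l\}=\{1,2,3,4\}$. As $2\ell\ge n$, the inequality (\ref{BSuse}) remains true with $g$ replaced by 1.

We now replace $|x_{i4}|$ by $T$ and $|\eta_i|$ by $h$ for $i\le3$, and $|\eta_4|$ by $h^{-3}$. Since $a\le e^{-27}$, this costs a factor less than $e^{n/100}$ in (\ref{BSuse}). The first expression becomes $MT^3$. With $|D|$ replaced by $T^6|\xi_1\xi_2\xi_3|^2$, the second becomes
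\[
h^4T^{3\ell}\Bigl(\frac{|\xi_1\xi_2\xi_3|}{\min|\xi_i|}\Bigr)^{\ell}\prod_{i=1}^3\max\bigl(|\xi_i|^\ell,\,T^\ell h^{-4}\bigr)
\le h^4(T^3M^5)^\ell\max(1,e^{\ell r}h^{-4})^3 .
\]
Note that $MT^3=(MT)^2e^r$ and $T^3M^5=(MT)^4e^{-r}$. Taking logarithms and writing $\theta=4\log h-\ell r$, we obtain
\[
nr\le(6n-4)\log Y+9.38\,n+2.78+\max(\theta,-2\theta).
\]
By hypothesis, the first three terms on the right have sum less than $(0.6\,n-0.4)r$. Hence $\max(\theta,-2\theta)>0.4(n+1)r$, that is,
\[
4\log h\notin\bigl[(1.8\,n-1.2)r,\ (2.4\,n-0.6)r\bigr].
\]
For $n\ge2$ these intervals cover $[2.4\,r,\infty)$, a contradiction.
\end{proof}

\subsection{Forms with four real roots}

Number the roots in cyclic order on the real projective line, in such a way that $|y_1|\le|y_3|$. Then $Y:=|y_2|=|y_1|+|y_3|$. Writing $|y_1|=tY$, we have
\begin{equation}\label{Yt}
Y^3t(1-t)=\sqrt D>1000,\qquad t\le1/2,\qquad Y>15.8 .
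\end{equation}

For a solution $P$, let $T$ be the larger and $M$ the smaller of $|x_{13}|$ and $|x_{24}|$. Thus $MT=Y$, and we put $a(P)=M/T$. Each of the pairs $\{\alpha_1,\alpha_3\}$ and $\{\alpha_2,\alpha_4\}$ contains exactly one of the two extreme roots $\min\alpha_i$ and $\max\alpha_i$. We assign $P$ to the extreme root in the pair that gives $T$, choosing either if $M=T$. We call $P$ {\it large} if $a(P)\le Y^{-2/5}/3.2$, and {\it small} otherwise.

\begin{lemma}\label{gap}
Let $P\ne Q$ be large solutions assigned to the fourth root, with $a(Q)\le a(P)=a$. Then $a(Q)\le\frac43a^5$ and $|\eta_4|\le a^2$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\alpha_1<\alpha_2<\alpha_3<\alpha_4$. By (\ref{Yt}), $a<0.1037$ and $T>12.3$. Put $k=|\eta_1\eta_3|=|\eta_2\eta_4|^{-1}$. Then $a(Q)=a/k^2$ by (\ref{eta}), so $k\ge1$.

Since $Q$ is assigned to the fourth root, $m/\Delta$ does not lie between $\alpha_1$ and $\alpha_3$. If $m/\Delta<\alpha_1$, then $|\eta_2\eta_4|>|\eta_1\eta_3|$, contrary to $k\ge1$. Hence $\eta_1>\eta_2>\eta_3>0$. From $\eta_1\eta_3\ge\eta_2|\eta_4|$ we now get
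\[
\eta_2+\Delta M>\eta_1>|\eta_4|\ge\Delta T-\eta_2 .
\]
So $\eta_2>5.5$, and $|\eta_4|\le1/\eta_2<0.2$. Then $\eta_3\ge\Delta(T-M)-|\eta_4|>10$, whence $|\eta_4|<0.001$. It follows that $\eta_3>0.896\,\Delta T$ and $k>0.895\,\Delta^2T^2$.

Let $e_1,e_2\in\Z$ be the first two elementary symmetric functions of the $\eta_i$. Then
\[
e_1^2-3e_2=\frac12\sum_{i<j\le3}(\eta_i-\eta_j)^2-\eta_4(\eta_1+\eta_2+\eta_3-\eta_4).
\]
The first term on the right lies between $\frac34\Delta^2M^2$ and $\Delta^2M^2$. The second has absolute value at most $3.01/\eta_3^2<3.8M^2/Y^2<M^2/50$. Thus $e_1^2-3e_2$ is a positive integer, and $1\le1.02\,\Delta^2M^2$. We conclude that $k>0.87\,a^{-2}$. Both assertions follow, since $a(Q)=a/k^2$ and $|\eta_4|=1/(k\eta_2)$.
\end{proof}

\begin{lemma}\label{large}
At most three large solutions are assigned to each root.
\end{lemma}

\begin{proof}
Suppose that $P_1,\ldots,P_4$ are large and assigned to the fourth root, in order of decreasing $a$. Lemma~\ref{gap} gives $a(P_3)\le(4/3)^6a(P_1)^{25}$, so
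\[
-\log a(P_3)\ge10\log Y+25\log3.2-6\log(4/3)>10\log Y+27 .
\]
For the pair $P_3,P_4$, Lemma~\ref{gap} now contradicts Proposition~\ref{TS}.
\end{proof}

\begin{lemma}\label{small}
There are at most four small solutions.
\end{lemma}

\begin{proof}
Put $B=4Y^{2/5}$. A small solution has $(T+M)^2/Y=a+2+1/a<B$. Put $G=\frac12\log|x_{12}/x_{34}|$ and $J=\frac12\log|x_{14}/x_{23}|$. Both $|x_{12}|+|x_{34}|$ and $|x_{14}|+|x_{23}|$ are at most $T+M$, so
\begin{equation}\label{GJ}
4\cosh^2G<B/t,\qquad 4\cosh^2J<B/(1-t).
\end{equation}
For two small solutions, with values $G,J$ and $G',J'$, we expand the product $(\eta_1-\eta_3)(\eta_2-\eta_4)$ and use (\ref{eta}). This gives
\begin{equation}\label{cosh}
\Delta^2Y\le2\cosh(G-G')+2\cosh(J-J').
\end{equation}
By (\ref{GJ}), the two terms on the right are less than $B/t-2$ and $B/(1-t)-2$, respectively.

If $t(1-t)\ge B/(9Y)$, then (\ref{cosh}) gives $\Delta<3$. Distinct small solutions then have distinct images in $\mathbb P^1(\mathbb F_3)$, which has four points.

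Otherwise (\ref{Yt}) gives $Y^{12/5}>2250$. Hence $B<0.581\,Y$, $t<0.07$ and $B/(1-t)<0.625\,Y$. Now (\ref{cosh}) shows that $|G-G'|>\log(Y/3)$. But $e^{2|G|}<B/t<BY^3/1000<(Y/3)^4$. Thus the values of $G$ lie in an interval of length less than $4\log(Y/3)$, and there are at most four of them.
\end{proof}

A form with four real roots therefore has at most $4\cdot3+4=16$ solutions.

\subsection{Forms with two real roots}

Here cruder estimates suffice. Let $\alpha_2,\alpha_4$ be real and $\alpha_3=\bar\alpha_1$. Put $y=|y_1|=|y_3|=|x_{12}x_{14}|$. Then $1000/y^2<|y_2|\le2y$, so $y>7.9$. Assign a solution to the fourth root if $|x_{14}|\ge|x_{12}|$, and to the second otherwise.

\begin{lemma}\label{mixed}
At most eight solutions are assigned to each real root.
\end{lemma}

\begin{proof}
For a solution assigned to the fourth root, put $T=|x_{24}|$ and $U=|x_{14}|$. Then $U\ge\max(\sqrt y,T/2)$. Also $|x_{13}|\le2|x_{12}|\le2\sqrt y$, so $T>500\,y^{-5/2}$.

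Let $P,Q$ be two such solutions, with values $T,U$ and $T',U'$, and suppose that $k=T'/T\ge1$. By (\ref{eta}), $|\eta_1|=\sqrt k$ and $|\eta_4|=U/(U'\sqrt k)$. Hence $U\le|\eta_1-\eta_4|\le\sqrt k+U/\sqrt y$, which gives $k\ge0.4\,U^2$. With $X=T/\sqrt{10}$, we obtain
\[
T'\ge0.4\,yT\qquad\mbox{and}\qquad X'\ge X^3 .
\]

Suppose that $P_1,\ldots,P_9$ are nine such solutions, in order of increasing $T$. The first inequality gives $X(P_4)>10\sqrt y$, and the second gives $X(P_7)>(10\sqrt y)^{27}$. Take $P=P_7$ and $Q=P_9$, so that $k\ge X^8$. At $P$ we have $T/2\le U\le2T$. So $M=\max(|x_{12}|,|x_{13}|)$ lies between $y/(2T)$ and $4y/T$, and Proposition~\ref{TS} applies with $Y=4y$. However,
\[
|\eta_4|\le4k^{-3/2}\le4X^{-12}<y^2/(400X^4)\le(M/T)^2,
\]
which is a contradiction.
\end{proof}

\section{The case of large discriminant}

Suppose that there is a sequence of quartic orders $\OO$ with $|D|\to\infty$, each having at least 25 monogenizations. By Theorems~\ref{red}--\ref{quartic}, we may assume that each has exactly five classes, with at most six monogenizations in each class, that $R$ is a domain, and that the fraction field $K$ of $\OO$ is totally real. Since $R$ is a domain, $K$ has no quadratic subfield. We shall derive a contradiction.

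We call monogenizations {\it points}, and we put $L=\frac12\log D$. Asymptotic notation refers to the sequence. We pass freely to subsequences, so that each point can be followed along the sequence, bounded integers are constant, and the quantities that we consider have finite or infinite limits.

\subsection{Linear relations among points}

For a point $\alpha$ with minimal polynomial $f$, put $v_i=\log|f'(\alpha_i)|$. The vector $v=(v_1,\ldots,v_4)$ lies in the three-dimensional affine space $\sum v_i=2L$. The dual lattice of $\OO$ is $f'(\alpha)^{-1}\OO$, so the vectors $v$ of two points differ by an element of the logarithmic unit lattice $\Gamma$ of $\OO$. For two points of one class, (\ref{eta}) shows that the difference is $-2(\log|\eta_i|)_i$. Likewise, the vectors $(\log|y_\tau|)_\tau$ of two classes differ by an element of the logarithmic unit lattice of $R$.

\begin{lemma}\label{dep}
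Every point has $\log|x_{ij}|=O(L)$. In either unit lattice, nonzero vectors have length $\gg L$. If $j$ vectors of either lattice have length $O(L)$ and lie within $o(L)$ of a linear subspace of dimension $j-1$, then they satisfy a nontrivial linear relation with constant integer coefficients.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{abc} to $u=x_{ik}/x_{jk}$ in the Galois closure $E$ of $K$. The primes that occur divide $D$, and $\log|{\rm Disc}(E)|=O(L)$. So $\log|x_{ik}/x_{jk}|=O(L)$. The first assertion follows because $\prod_{i<j}|x_{ij}|=e^L$.

A unit $\epsilon\ne\pm1$ of $\OO$ or $R$ generates a suborder of full rank. Hence $\prod_{i<j}|\epsilon_i-\epsilon_j|\ge e^L$, which gives the second assertion.

For the third, form the $N^j$ combinations with integer coefficients in $[1,N]$, where $N$ is a large constant. They are covered by $O(N^{j-1})$ sets of diameter less than the minimum of the lattice. Two of them therefore coincide.
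\end{proof}

In particular, distinct points of one class have distinct limits $\lim v/L$.

Call a class {\it central} if its three numbers $|y_\tau|$ have the same order of magnitude. Otherwise one $y_\tau$ is of smaller order than the other two, and we call $\tau$ the {\it type} of the class. We discuss type 1; the others are symmetric. Put
\[
\delta=\log|y_2/y_3|,\qquad s=-\log|\delta|,\qquad \bar s=\lim s/L .
\]
For a class of type 1 we have $|\delta|\sim|y_1/y_2|\to0$ and $|y_2|^3\sim e^{L+s}$.

\begin{lemma}\label{types}
At most one class is central, and at most two classes have a given type. Two classes of type $1$ can be ordered so that $\delta'=O(\delta^2e^{-L})$.
\end{lemma}

\begin{proof}
Distinct classes give independent vectors of $R/\Z$, so $|y_1y_2'-y_2y_1'|\ge e^L$. For two central classes the left side would be $O(e^{2L/3})$. For two classes of type 1 with $\delta'=O(\delta)$, it is $O(\delta y_2y_2')$. This gives $|y_2'|\gg|y_2|^2$, which is the last assertion.

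For three classes of type 1, the vectors $(\log|y_\tau|)_\tau$ lie within $o(1)$ of a line. Lemma~\ref{dep} then gives a nontrivial relation with constant coefficients among their three values of $\delta$. This is impossible, as these values are nonzero and have different orders of magnitude.
\end{proof}

\subsection{The points of one class}

For any point, put
\[
\psi=v_1-v_2,\quad \psi^*=v_3-v_4,\quad X_3=v_3-v_1,\quad X_4=v_4-v_1,\quad
\lambda=\frac{x_{13}+x_{14}}{x_{34}} .
\]
Directly from the definitions,
\begin{equation}\label{Xs}
X_3=\log\Bigl|\frac{y_3}{y_1}\Bigr|-2\log\Bigl|\frac{\lambda+1}2\Bigr|,\qquad
X_4=\log\Bigl|\frac{y_2}{y_1}\Bigr|-2\log\Bigl|\frac{\lambda-1}2\Bigr|,
\end{equation}
\begin{equation}\label{psis}
\psi-\delta=2\log\Bigl|\frac{x_{14}}{x_{24}}\Bigr|,\qquad
\psi+\delta=2\log\Bigl|\frac{x_{13}}{x_{23}}\Bigr|,\qquad
\psi^*=2\log\Bigl|\frac{\lambda-1}{\lambda+1}\Bigr|-\delta .
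\end{equation}

We divide the points in classes of type 1 into two {\it halves}. The half $12$ consists of those with $|x_{12}|\le|x_{34}|$, and the half $34$ of the rest. The permutation $(13)(24)$ exchanges the halves, and exchanges $\psi$ with $\psi^*$. There are six halves in all, one for each pair $ij$.

Consider a point in the half $12$. Then $x_{12}=o(x_{13})$. Indeed, if $x_{13}=O(x_{12})$, then $x_{23}=O(x_{12})$ and $x_{14}=O(x_{34})$, whence $y_3=O(y_1)$. Similarly $x_{12}=o(x_{14})$. Thus $\delta\sim x_{12}x_{34}/(x_{13}x_{14})$, and (\ref{psis}) yields
\begin{equation}\label{err}
\psi-\delta\sim(\lambda-1)\delta,\qquad \psi+\delta\sim(\lambda+1)\delta .
\end{equation}
The condition $|x_{12}|\le|x_{34}|$ gives $\delta\lambda^2=O(1)$. Hence
\begin{equation}\label{psismall}
\psi=O(|\delta|^{1/2})=o(1).
\end{equation}
So $v$ lies within $o(1)$ of the plane $\psi=0$, and $(X_3,X_4)$ are coordinates on this plane.

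We call $\lim(X_3,X_4)/L$ the {\it limit} of the point. By (\ref{Xs}), it lies on a tripod with centre $(\bar s,\bar s)$ and three closed branches. These are the {\it horizontal leg}, the {\it vertical leg} and the {\it edge}, in the directions $(1,0)$, $(0,1)$ and $(-1,-1)$. Away from the centre, $\lambda$ tends on these branches to $-1$, $1$ and $\infty$, respectively. The edge ends at $(0,0)$. If $\psi=o(\delta)$, then $\lambda\to0$ by (\ref{err}), and the limit is the centre. Consequently:
\begin{equation}\label{one}
\mbox{in one class, at most one point of the half has $\psi=o(\delta)$.}
\end{equation}

\begin{lemma}\label{three}
A class has at most three points in a half. If it has three, their limits are not collinear.
\end{lemma}

\begin{proof}
Three distinct collinear limits lie on one branch. Lemma~\ref{dep} gives a nontrivial relation $\sum n_jv(P_j)=0$ with $\sum n_j=0$. If the branch is the edge or the vertical leg, the three limits of $X_4/L$ are distinct. By (\ref{Xs}) and (\ref{err}), the three values of $\psi-\delta$ then have different orders of magnitude, which contradicts the relation. On the horizontal leg we use $\psi+\delta$ instead.

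Four points satisfy a similar relation, and all its coefficients are nonzero by what we have just shown. If some limit were on the edge away from the centre, the value of $\psi$ at the farthest such point would dominate the other three. So there are two limits on each leg, none at the centre. Since $\psi/\delta$ tends to $-1$ on one leg and to $1$ on the other, the coefficients sum to zero on each leg separately. The legs are not parallel, so this is impossible.
\end{proof}

Call a half {\it full} if the limits of its points, from all classes together, are not collinear. Suppose that $P_1,P_2,P_3$ are points of the half $12$ with non-collinear limits. By Lemma~\ref{dep}:
\begin{equation}\label{span}
\begin{array}{c}
\mbox{if a point has $\psi=o(L)$, then its vector $v$ is an affine}\\
\mbox{combination of the $v(P_j)$ with constant coefficients.}
\end{array}
\end{equation}
This applies to points of any class. In particular, if the half $12$ is full, then $\psi=o(L)$ implies $\psi=o(1)$.

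\subsection{Two classes of the same type}

\begin{proposition}\label{double}
Suppose that two classes have the same type. Then each half contains at most five of their points, and at most three if it is not full. The two classes together contain at most nine points.
\end{proposition}

\begin{proof}
Let the type be 1, and order the classes as in Lemma~\ref{types}. Call the points of the first class {\it lower} and those of the second {\it upper}, and use primes for the invariants of the second class. Then $\bar s'>\bar s$. By (\ref{psismall}), the upper points of the half $12$ have $\psi=o(\delta)$. So by (\ref{one}), at most one lower point of this half is an affine combination of its upper points with constant coefficients.

Together with Lemmas~\ref{dep} and~\ref{three}, this proves the first two assertions. It also shows that a half with five points has three lower and two upper points. We assume that both halves are of this kind, and reach a contradiction in five steps. Steps 1--4 apply symmetrically to both halves.

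\medskip\noindent{\it Step 1: the lower points have bounded $\lambda$.}
Otherwise the value of $\psi$ at one lower point, say $\mu$, dominates $\delta$ and the values at the other two. By (\ref{span}), $\lim\psi/\mu$ is a nonzero affine function of the limit of a point. It vanishes at the two upper points and at two lower points. These four limits are therefore collinear. By Lemma~\ref{dep}, the two lower points are affine combinations of the upper ones, which we have excluded.

Thus $\Lambda=\lim\psi/\delta$ is a nonzero affine function on the plane of limits. It equals $\lim\lambda$ at the lower points. Its zero line passes through the two upper limits.

\medskip\noindent{\it Step 2: points whose limit is on an edge.}
Such a point, whether upper or lower, has $\psi=o(L)$ and $\psi^*=o(L)$. By (\ref{span}) and Step 1, applied to both halves,
\begin{equation}\label{both}
\psi=O(\delta)\qquad\mbox{and}\qquad\psi^*=O(\delta).
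\end{equation}
If the point is in the half $12$, then (\ref{psis}) shows that $\lambda\to0$ or $\lambda\to\infty$. This applies in particular when the limit is the centre of its tripod.

\medskip\noindent{\it Step 3: no two lower limits lie on one leg away from the centre.}
Suppose that $P_1,P_2$ have such limits on the vertical leg, with $P_1$ nearer the centre. Then $\Lambda=1$ at both, so the zero line is vertical. The upper points $Q_1,Q_2$ therefore have limits on their own vertical leg, say with $Q_1$ nearer the centre. By Lemma~\ref{dep}, the vectors $v(P_1)-v(P_2)$ and $v(Q_1)-v(Q_2)$ are proportional.

We compare the quotients $\psi/X_3$ on these two vectors, using (\ref{Xs}) and (\ref{err}). On the first, the quotient is asymptotic to $-\delta$. On the second, $\lambda(Q_1)$ tends to 1, 0 or $\infty$ by Step 2. The quotient is $O(\delta')$ in the first two cases and $O(\delta'\lambda(Q_1))=O(|\delta'|^{1/2})$ in the third. So it is $o(\delta)$, a contradiction. The horizontal leg is symmetric.

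\medskip\noindent{\it Step 4: the position of the upper points.}
By Steps 1 and 3, one lower limit is the centre $(\bar s,\bar s)$, and the other two lie on different legs. The values of $\Lambda$ there are $0$ (by Step 2), $-1$ and $1$. So the zero line passes through $(\bar s,\bar s)$ with positive slope. If it is the diagonal, then both upper limits lie on the edge. If not, it meets the two upper legs in only one point, and so one upper limit is $(\bar s,\bar s)$.

\medskip\noindent{\it Step 5: the two edges.}
Consider all points of the two classes whose limits lie on an edge, in either half. They are within $o(L)$ of the line $\psi=\psi^*=0$. Call $\lim X_3/L$ the {\it position} of such a point; it is nonnegative in the half $12$ and nonpositive in the half $34$. The two lower points have positions $\pm\bar s$, and these are distinct.

We claim that at most three positions occur. Put $z_i=1/f'(\alpha_i)$, so that $\sum z_i=0$, and put $\sigma=z_1+z_2=-z_3-z_4$. If $\sigma=0$, then $f'(\alpha)^2$ has two equal conjugates. As $K$ has no quadratic subfield, $f'(\alpha)$ is then rational, which is incompatible with $\sigma=0$. So $\sigma\neq0$. By Step 2, both $z_2/z_1$ and $z_4/z_3$ tend to $-1$. Hence $\psi\sim-\sigma/z_1$ and $\psi^*\sim\sigma/z_3$, so that
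\[
|\psi/\psi^*|\sim e^{-X_3}.
\]
Suppose that four positions occur. The corresponding values of $\psi/\psi^*$ have different orders of magnitude, so their cross-ratio tends to $0$, $1$ or $\infty$. But by Lemma~\ref{dep}, the four vectors $v$ lie on a line, at constant distinct values of an affine parameter. The quotient $\psi/\psi^*$ is a M\"obius function of this parameter, so the cross-ratio is a constant different from $0,1,\infty$. This proves the claim.

By Step 4, either there are upper points at both positions $\pm\bar s$, or there are three upper points on the edges. The claim shows that the second case implies the first. So let $Z_+$ and $Z_-$ be upper points at positions $\bar s$ and $-\bar s$.

At $Z_+$, (\ref{Xs}) gives $|\lambda|=e^{(s'-s)/2+o(L)}$, and (\ref{psis}) gives $|\psi^*|\sim4/|\lambda|$. By (\ref{both}), $\bar s'\ge3\bar s$. On the other hand, the unit $\eta$ relating $Z_+$ to $Z_-$ has $|\eta_i|\le e^{s/2+o(L)}$ for all $i$. By (\ref{eta}),
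\[
e^{(L+s')/3}\sim|y_2'|\le|(\eta_1-\eta_3)(\eta_2-\eta_4)|\le e^{s+o(L)} .
\]
Thus $1+\bar s'\le3\bar s$, which is a contradiction.
\end{proof}

\subsection{The central class}

\begin{lemma}\label{central}
Suppose that a central class has at least four points. Then at least three halves are not full.
\end{lemma}

\begin{proof}
Take a point of the class. Since the $|y_\tau|$ are comparable, either all six $|x_{ij}|$ are comparable, or the point has a {\it far root}. The latter means that, after renumbering, $|x_{12}|$, $|x_{13}|$ and $|x_{23}|$ are comparable to one another and are $o(x_{14})$; the far root is then the fourth. At most one point is of the first kind, since such points have the same $\lim v/L$.

Points with far root 4 have $\lambda\to1$, and they lie within $O(1)$ of a line. By (\ref{Xs}), their values of $\lambda-1$ have different orders of magnitude, and $X_3-\log|y_3/y_1|\sim1-\lambda$. Lemma~\ref{dep} therefore excludes three such points. Hence at least two different far roots $k,l$ occur.

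A point with far root 4 has $\psi=\delta+o(1)=O(1)$ by (\ref{psis}). If the half $12$ is full, then (\ref{span}) forces $\delta\to0$, that is, $|y_2|\sim|y_3|$ for the central class. The same argument applies to every half $ij$ other than $kl$, because one of $k,l$ lies outside $\{i,j\}$. Since one $|y_\tau|$ is the sum of the other two, at most one pair of the $|y_\tau|$ can be asymptotically equal. So for two of the types, no half other than $kl$ is full.
\end{proof}

\section{Conclusion: proofs of the theorems}\label{concl}

\begin{proof}[Proof of Theorem~\ref{thue}]
If $|D|\le10^6$, or if $F$ has no real root, we apply Theorem~\ref{quartic}. Otherwise we apply Lemmas~\ref{large} and~\ref{small}, or Lemma~\ref{mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Theorems~\ref{red} and~\ref{cubic}. If $|D|\le10^6$, there are at most 10 classes, each with at most 8 monogenizations. If $|D|>10^6$, there are at most 5 classes, each with at most 16. This proves the bound 80.

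For the bound 24, consider the sequence of Section~4, in which each order has five classes. A type with one class has at most 6 points by Lemma~\ref{three}. A type with two classes has at most 9 by Proposition~\ref{double}. If no class is central, then Lemma~\ref{types} leaves at most $9+9+6=24$ points. If one class is central and the others occupy only two types, there are again at most $6+9+9=24$.

In the remaining case one class is central, and the three types contain two, one and one classes. The non-central classes then have at most $9+6+6=21$ points. We are done unless the central class has at least four points. In that case three halves are not full, by Lemma~\ref{central}. Each of them lowers the bound 21 by at least one. Indeed, the bound 6 for a type with one class drops to 5 or 4, and the bound 9 drops to $5+3$ or $3+3$. So there are at most $6+18=24$ points. In every case this contradicts the choice of the sequence.
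\end{proof}

The computation in Theorem~\ref{quartic}(a) can be avoided by the sublattice argument of \cite[Appendix~A]{Bh}. A quartic field with a real embedding has discriminant at most $-275$ or at least $725$, so an order in it has at most five classes. The three sublattices of index 2 cover $\Z^2$, and restricting a form to one of them multiplies its discriminant by $2^{12}$. As $275\cdot2^{12}>10^6$, Section~3 gives at most $5\cdot3\cdot16=240$ monogenizations. A totally complex order has at most $10\cdot4=40$.

\begin{proof}[Proof of Theorem~\ref{nine}]
For an integer $p\ge1$, put $b=p(p+1)$ and $u=2p+1$. Let
\[
(a_1,a_2,a_3,a_4)=\bigl(-p^2,\ (p+1)^2,\ b,\ -b\bigr),\qquad f(x)=\prod_{i=1}^4(x-a_i)-1 .
\]
The polynomial $f$ is irreducible: if it were a product of two monic integral factors of positive degree, their sum would vanish at all four $a_i$. As $p\to\infty$, its roots are eventually real and approach the $a_i$, so its discriminant tends to infinity. Let $\alpha$ be a root and $\OO=\Z[\alpha]$. We use repeatedly that $\Z[\epsilon]=\Z[\epsilon^{-1}]$ for an algebraic unit $\epsilon$.

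First, each $\alpha-a_i$ is a unit. So the four elements $\prod_{j\ne i}(\alpha-a_j)=(\alpha-a_i)^{-1}$ generate $\OO$.

Second, $\beta=(\alpha-a_1)(\alpha-a_3)$ has inverse $(\alpha-a_2)(\alpha-a_4)$, and $\beta-\beta^{-1}\in\alpha+\Z$. So $\beta$ and $\beta^{-1}$ each generate $\OO$.

Third, put $\gamma_1=\alpha(\alpha^2-u\alpha-b^2)$ and $\gamma_2=\alpha(\alpha^2-b^2)$. The two quadratic factors have product $\prod_i(\alpha-a_i)=1$. Hence
\[
\gamma_1\gamma_2=\alpha^2,\qquad \gamma_2-\gamma_1=u\gamma_1\gamma_2,\qquad \alpha=\gamma_1(\gamma_1\gamma_2-b^2).
\]
The second identity shows that $(1+u\gamma_2)(1-u\gamma_1)=1$, that $\gamma_1=\gamma_2(1+u\gamma_2)^{-1}$, and that $\gamma_2=\gamma_1(1-u\gamma_1)^{-1}$. Thus $\Z[\gamma_1]=\Z[\gamma_2]$, and this ring contains $\alpha$ by the third identity.

Together with $\alpha$, we have found nine monogenizers, each a monic polynomial in $\alpha$. The two quadratic ones have the distinct linear coefficients $-p$ and $-p-1$. The six cubic ones have the distinct quadratic coefficients $a_1-u,\ldots,a_4-u$, $-u$ and $0$. They therefore give nine different monogenizations.
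\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S.~Akhtari, Quartic index form equations and monogenizations of quartic orders, arXiv:2203.10235.

\bibitem{B} M.~A.~Bennett, On the representation of unity by binary cubic forms, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 353} (2001), 1507--1534.

\bibitem{BS} F.~Beukers and H.~P.~Schlickewei, The equation $x+y=1$ in finitely generated groups, {\it Acta Arith.} {\bf 78} (1996), 189--199.

\bibitem{Bh} M.~Bhargava, On the number of monogenizations of a quartic order (with an appendix by S.~Akhtari), arXiv:2111.04215.

\bibitem{CC} D.~V.~Chudnovsky and G.~V.~Chudnovsky, On the number of solutions of cubic and quartic Thue equations $F(x,y)=1$, arXiv:2612.41015.

\bibitem{C1} G.~V.~Chudnovsky, Cubic Thue equations $F(x,y)=1$: at most five solutions for large discriminant and at most eight with one exception, arXiv:2612.29186.

\bibitem{C2} G.~V.~Chudnovsky, The number of solutions of Thue equations of large discriminant, arXiv:2612.21151.

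\bibitem{EG} J.-H.~Evertse and K.~Gy\H{o}ry, On unit equations and decomposable form equations, {\it J.\ reine angew.\ Math.} {\bf 358} (1985), 6--19.

\bibitem{G} K.~Gy\H{o}ry, Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e III, {\it Publ.\ Math.\ Debrecen} {\bf 23} (1976), 141--165.

\bibitem{O} R.~Okazaki, Geometry of a cubic Thue equation, {\it Publ.\ Math.\ Debrecen} {\bf 61} (2002), 267--314.

\end{thebibliography}

\end{document}
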